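\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\id}{{\mathrm{id}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On isomorphisms of fine Bergman fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of a theorem of Shaw and Werner: for simple matroids which are not totally disconnected, every isomorphism of the fine Bergman fans comes from an isomorphism of the matroids.

We observe that a fan isomorphism and its inverse are given by a $0$-$1$ matrix and its transpose. The theorem then follows by double counting.
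\end{abstract}

\maketitle
\centerline{MSC(2020): 05B35, 14T15, 52B40}

\section{Introduction}

Why does an isomorphism between the fine Bergman fans of two matroids have to respect their ground sets? The rays of such a fan correspond to flats, but they are not labelled by rank. A priori, the ray of a single element could therefore be sent to the ray of a large flat. In their work on the birational geometry of matroids, Shaw and Werner \cite{SW} proved that for simple matroids this happens only in the totally disconnected case. Their proof uses intersection theory. Here we derive the result directly from the definition of the fan.

Let us fix notation. For a simple matroid $M$ on the ground set $E$, we write $B_f(M)$ for its Bergman fan in $\R^E/\R\one$ with the fine structure of Ardila and Klivans \cite{AK}, and $v_i$ for the class of the standard basis vector of $i\in E$. Isomorphisms of fans are required to identify the integer lattices, see Definition \ref{def:iso}. A matroid isomorphism $\pi$ induces the fan isomorphism $\phi_\pi$ given by $v_i\mapsto v_{\pi(i)}$. We prove the following statement.

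\begin{thmintro}[{\bf\ref{thm:main}}]
Let $M_1$ and $M_2$ be simple matroids with at least two elements, and let $\phi\colon B_f(M_1)\to B_f(M_2)$ be an isomorphism of fans. Then there is a matroid isomorphism $\pi\colon M_1\to M_2$ such that either $\phi=\phi_\pi$, or both matroids are totally disconnected and $\phi=-\phi_\pi$.
\end{thmintro}

Matroids with fewer than two elements are totally disconnected. Hence this contains \cite[Theorem 6.3]{SW}, which asserts that $\phi=\phi_\pi$ when neither matroid is totally disconnected. The second alternative does occur, as noted in \cite[Example 1.1]{SW}.

\begin{example}
Every subset of the free matroid $U_{n,n}$ is a flat, and $B_f(U_{n,n})$ is the braid fan. The map $-\id$ exchanges the rays of complementary subsets and preserves this fan. For $n\geq3$ it is not of the form $\phi_\pi$. In this case the theorem recovers the well-known fact that the automorphism group of the braid fan is generated by $-\id$ and the coordinate permutations, see for instance \cite[Section 6]{MSZ}.
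\end{example}

The only earlier proof of the theorem of Shaw and Werner that we know of is their own. It passes from $\phi$ to an isomorphism of Chow rings preserving the degree map of \cite{AHK}. Eur's formula \cite{Eur} expresses the degrees of monomials through characteristic polynomials of minors, and Zharkov's description of the Orlik--Solomon algebra \cite{Zharkov} is used to recognize totally disconnected minors from these numbers. This shows that flats of corank one are preserved, and an induction over truncations treats the other ranks. Intersection theory had been used in a related way by R\'emy, Thuillier and Werner \cite{RTW} to determine the automorphisms of Drinfeld half-spaces over finite fields.

We share with \cite{SW} the starting point that $\phi$ matches up the flats of the two matroids and preserves comparability. The new step is to apply this to $\phi$ and $\phi^{-1}$ at the same time. If $\phi$ sends the element $i$ to the flat $F_i$, and $\phi^{-1}$ sends the element $a$ to the flat $G_a$, then
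\[
a\in F_i\quad\Longleftrightarrow\quad i\in G_a.
\]
The identity $\phi^{-1}\circ\phi=\id$ now says that $|F_i\setminus F_j|=1$ for $i\neq j$. A count which is classical for symmetric block designs \cite[Chapter 8]{Ryser} shows that the $F_i$ are the singletons or their complements. The argument involves no Chow rings, no minors and no induction, and it does not rely on any of the results mentioned above.

In Section \ref{sec:fans} we recall the definitions, and in Section \ref{sec:iso} we prove the theorem. The coarse fan structure, which is the other subject of \cite{SW}, is not considered here.

\section{Matroids and their fine Bergman fans}\label{sec:fans}

Our matroid terminology follows \cite{Oxley}. A matroid is determined by its flats, and intersections of flats are flats. In a simple matroid every singleton is a flat. A simple matroid is \emph{totally disconnected} if its connected components are single elements. This means that it has no circuits, or equivalently that every subset is a flat.

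Let $M$ be a simple matroid on a finite set $E$ with $|E|\geq2$. We call a subset of $E$ \emph{proper} if it is different from $\emptyset$ and $E$. Put $\one=(1,\dots,1)\in\Z^E$ and consider the lattice $N_E=\Z^E/\Z\one$ in $\R^E/\R\one$. It is generated by the classes $v_i$ of the standard basis vectors, and
\begin{equation}\label{eq:relation}
\sum_{j\in E}c_jv_j=0\quad\Longleftrightarrow\quad\text{all the coefficients $c_j$ are equal.}
\end{equation}
For $S\subseteq E$ we set $v_S=\sum_{i\in S}v_i$. The \emph{fine Bergman fan} $B_f(M)$ consists of the cones
\[
\rho_\F=\R_{\geq0}\,v_{F_1}+\dots+\R_{\geq0}\,v_{F_m},
\]
where $\F=\{F_1\subsetneq\dots\subsetneq F_m\}$ runs through the flags of proper flats, including the empty flag.

\begin{definition}\label{def:iso}
Let $M_1$ and $M_2$ be simple matroids on $E_1$ and $E_2$. An \emph{isomorphism of fans} $\phi\colon B_f(M_1)\to B_f(M_2)$ is the real linear extension of a lattice isomorphism $N_{E_1}\to N_{E_2}$ which induces a bijection between the cones of the two fans.
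\end{definition}

In \cite[Definition 2.5]{SW} an isomorphism is a fan morphism with an inverse fan morphism, each being the restriction of a map induced by a lattice homomorphism. This is the same notion: the vectors $v_i$ lie in the fans and generate the lattices, so the two homomorphisms are inverse to each other.

The following lemma records all that we need to know about the fan.

\begin{lemma}\label{lem:rays}
Let $M$ be a simple matroid on $E$ with $|E|\geq 2$.
\begin{enumerate}
\item The primitive generators of the rays of $B_f(M)$ are the vectors $v_F$ for the proper flats $F$.
\item A proper subset $S$ is a flat if and only if $v_S$ lies in a cone of $B_f(M)$.
\item An element $i\in E$ belongs to a proper flat $F$ if and only if $v_i$ and $v_F$ lie in a common cone of $B_f(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rays are spanned by the $v_F$ by definition. The vector $v_F$ is primitive, because for $i\in F$ and $j\notin F$ the integral linear form $x_i-x_j$ takes the value $1$ on it. This proves (1).

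The set of indices at which a vector has its largest coordinate is well defined modulo $\R\one$. For $v_S$ with $S$ proper, this set is $S$. For a nonzero vector $\sum_s c_sv_{F_s}$ in $\rho_\F$, with $c_s\geq0$, it is the smallest $F_s$ with $c_s>0$. Hence $v_S\in\rho_\F$ if and only if $S\in\F$. This gives (2). It also gives (3), since the proper flats $\{i\}$ and $F$ belong to a common flag exactly when $i\in F$.
\end{proof}

\section{Isomorphisms of fine fan structures}\label{sec:iso}

\begin{thm}\label{thm:main}
Let $M_1$ and $M_2$ be simple matroids with at least two elements, and let $\phi\colon B_f(M_1)\to B_f(M_2)$ be an isomorphism of fans. Then there is a matroid isomorphism $\pi\colon M_1\to M_2$ such that either $\phi=\phi_\pi$, or both matroids are totally disconnected and $\phi=-\phi_\pi$.
\end{thm}

\begin{proof}
The two lattices have the same rank, so the ground sets $E_1$ and $E_2$ have the same size $n$. Both $\phi$ and $\phi^{-1}$ send primitive ray generators to primitive ray generators. By Lemma \ref{lem:rays}\,(1), for $i\in E_1$ and $a\in E_2$ there are proper flats $F_i$ of $M_2$ and $G_a$ of $M_1$ with
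\[
\phi(v_i)=v_{F_i}\qquad\text{and}\qquad\phi^{-1}(v_a)=v_{G_a}.
\]
The vectors $v_a$ and $v_{F_i}$ lie in a common cone if and only if their preimages $v_{G_a}$ and $v_i$ do. By Lemma \ref{lem:rays}\,(3), this means that
\begin{equation}\label{eq:transpose}
a\in F_i\quad\Longleftrightarrow\quad i\in G_a.
\end{equation}
Consequently
\[
v_i=\phi^{-1}(v_{F_i})=\sum_{a\in F_i}\ \sum_{j\in G_a}v_j=\sum_{j\in E_1}|F_i\cap F_j|\,v_j.
\]
Subtracting $v_i$ from both sides and using \eqref{eq:relation}, we obtain
\begin{equation}\label{eq:design}
|F_i|-1=|F_i\cap F_j|\qquad\text{for all } i\neq j.
\end{equation}
Hence the $F_i$ are pairwise distinct. As the right hand side is symmetric in $i$ and $j$, they all have the same size $k$. The same argument for $\phi^{-1}$ shows that the $G_a$ have a common size. This size is also $k$, because $\sum_a|G_a|=\sum_i|F_i|$ by \eqref{eq:transpose}.

Now fix $i$ and count the pairs $(a,j)$ with $a\in F_i\setminus F_j$. By \eqref{eq:design} there is exactly one such pair for each $j\neq i$. By \eqref{eq:transpose} there are $n-|G_a|=n-k$ such pairs for each $a\in F_i$. Therefore
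\begin{equation}\label{eq:count}
n-1=k(n-k),\qquad\text{that is,}\qquad(k-1)(n-1-k)=0.
\end{equation}

If $k=1$, then $F_i=\{\pi(i)\}$ for a bijection $\pi\colon E_1\to E_2$, and $\phi(v_S)=v_{\pi(S)}$ for all $S\subseteq E_1$. By Lemma \ref{lem:rays}\,(2), the set $S$ is a flat of $M_1$ if and only if $\pi(S)$ is a flat of $M_2$. Thus $\pi$ is a matroid isomorphism and $\phi=\phi_\pi$.

If $k=n-1$, then $F_i=E_2\setminus\{\pi(i)\}$ for a bijection $\pi\colon E_1\to E_2$, and $G_{\pi(i)}=E_1\setminus\{i\}$ by \eqref{eq:transpose}. So in both matroids the complement of every element is a flat. Taking intersections, we see that all subsets are flats. Hence both matroids are totally disconnected and $\pi$ is a matroid isomorphism. Finally $\phi(v_i)=v_{F_i}=-v_{\pi(i)}$, so that $\phi=-\phi_\pi$.
\end{proof}

\begin{remark}
In the language of block designs, the sets $F_i$ form a symmetric $(n,k,\lambda)$-design of order $k-\lambda=1$. Equation \eqref{eq:count} is the standard relation $\lambda(n-1)=k(k-1)$ from \cite[Chapter 8]{Ryser}, and it says that designs of order one are trivial.
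\end{remark}

We end with an example, based on the classical duality of projective planes, which shows why the proof has to use the integrality of both $\phi$ and $\phi^{-1}$.

\begin{example}
Let $M$ be the projective plane over $\mathbb F_q$. For a point $p$, let $p^\perp$ be the line orthogonal to $p$ under the standard bilinear form on $\mathbb F_q^3$. Every point lies on $q+1$ lines, so $\delta(v_p)=v_{p^\perp}$ defines an endomorphism $\delta$ of $N_E$. As $i$ runs through $p^\perp$, the line $i^\perp$ runs through the lines containing $p$. These cover $p$ exactly $q+1$ times and every other point once. Hence $\delta(v_{p^\perp})=q\,v_p$ and $\delta^2=q\cdot\id$.

Since $i\in p^\perp$ is equivalent to $p\in i^\perp$, the real extension of $\delta$ is an invertible linear map permuting the cones of $B_f(M)$. It exchanges the rays of points and lines, but its inverse is not integral. Accordingly, the sets $p^\perp$ form a design of order $q$ rather than one.
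\end{example}

\end{document}
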